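\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Div}{Div}

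\title{Typical Elasticities and Sets of Lengths\\ of Orders in Central Simple Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an arbitrary order $\roi$ in a central simple algebra over a number field, with locally free class group of order $h$.
We describe the factorization lengths of almost all non-zero-divisors $a$, ordered by $|a|=[\roi:a\roi]$.
If $\roi$ is not Hermite, then for almost all $a$ the set of lengths is an interval and the elasticity is $\frac{h+1}{2h\log 2}(\log_4|a|+\log_5|a|)+O(1)$, where $\log_r$ is the $r$-fold logarithm.
If $\roi$ is Hermite, then the typical elasticity is a constant, and almost all sets of lengths are intervals when $h\ge3$.
We also prove a prime number theorem for the atoms of every order.
For non-Hermite orders the transfer homomorphism is replaced by a transfer to a percolation model.
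\end{abstract}

\section{Introduction}

A non-zero-divisor $a$ of a noetherian ring $\roi$ usually has many factorizations into atoms.
Their lengths form the \emph{set of lengths} $L(a)$, and for a non-unit $a$ the ratio $\rho(a)=\sup L(a)/\min L(a)$ is its \emph{elasticity}.
The elasticity of the monoid $\roi^\bullet$ of non-zero-divisors is the supremum of these ratios, so it records the worst elements only.
This paper is about $L(a)$ and $\rho(a)$ for a typical element.

For rings of algebraic integers such questions make up the analytic branch of factorization theory \cite[Chapter 9]{GHK}.
Narkiewicz and \'Sliwa \cite{NS} and Allen and Pleasants \cite{AP} found normal orders for functions attached to factorization lengths, and the elasticity of almost every element is close to a constant determined by the class group.
Almost all sets of lengths are intervals \cite[Theorem 9.4.11]{GHK}.
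R\'emond \cite{Rem} proved that the number of non-associated atoms of norm at most $x$ is asymptotic to $Cx(\log\log x)^{\mathsf D-1}/\log x$, where $\mathsf D$ is the Davenport constant of the class group.

Now let $R$ be a ring of $S$-integers in a number field $K$, and let $\roi$ be an $R$-order in a central simple $K$-algebra $A$.
Most of what is known about $\roi^\bullet$ requires $\roi$ to be \emph{Hermite}, meaning that stably free right $\roi$-modules are free.
Hereditary Hermite orders admit a transfer homomorphism to the monoid of zero-sum sequences over a ray class group $\cC$ \cite{Est,Sme13,Sme19}.
Barendrecht \cite{Bar} extended this to all Hermite orders by means of $T$-block monoids.
Building on the local results of Baeth and Smertnig \cite{BS}, he deduced a criterion for finite elasticity of Hermite orders that are quaternion orders or satisfy a tiling condition.

The Hermite property can fail only in totally definite quaternion algebras, but there its failure is the rule.
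Over rings of integers exactly $303$ definite orders are Hermite, up to ring isomorphism \cite{SV}.
For non-Hermite maximal orders over rings of integers, Smertnig showed that there is no transfer homomorphism to a monoid of zero-sum sequences, and that every positive integer occurs as a gap in some set of lengths \cite[Theorem 1.2]{Sme13}.

Our first main result, Theorem~\ref{thm:transfer}, is a probabilistic substitute for the missing homomorphism.
The principal divisors of a typical element are distributed, up to a small error in total variation, like a percolation on its stably free divisors.
The second, Theorem~\ref{thm:main}, describes typical sets of lengths in every order, with no hypothesis on the completions.
Put $h=|\cC|$ and $|a|=[\roi:a\roi]$.
If $\roi$ is not Hermite, then for almost all $a$ the set $L(a)$ has no gaps at all, and
\[
\max L(a)\sim\frac{h+1}{2h}\log\log|a|,\qquad
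\rho(a)=\frac{h+1}{2h\log2}\bigl(\log_4|a|+\log_5|a|\bigr)+O(1).
\]
Here $\log_r$ denotes the $r$-fold iterated logarithm.
In a Hermite order, by contrast, the typical elasticity is a constant, even if $\rho(\roi^\bullet)=\infty$.
The third result, Theorem~\ref{thm:atoms}, is an asymptotic formula for the number of atoms of any order.
It has R\'emond's shape for Hermite orders, and otherwise the exponent $\mathsf D-1$ turns into $\log_4x/\log2+O(1)$.
Either statistic therefore characterizes the Hermite property (Corollary~\ref{cor:hermite}).

Several of our tools are borrowed.
Mixing on quaternionic class sets by means of the Ramanujan bound is familiar from Ramanujan graphs \cite{Piz}; see \cite{PW} for level structures and \cite{GTT} for multiple mixing on adele groups.
The path counting in Section~\ref{sec:perc} is in the spirit of Fill and Pemantle \cite{FP}.
The device of amplifying a weak second moment bound by concentration is due to Frieze \cite{Fri}.

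\section{Preliminaries}

\subsection{Zero-Sum Sequences}

Let $\cC$ be an additive abelian group of order $h$, let $g=(g_1,\dots,g_k)\in\cC^k$, and put $[k]=\{1,\dots,k\}$.
For $T\subset[k]$ write $\sigma(T)=\sum_{i\in T}g_i$.
The \emph{type} of $T$ is the vector $\tau\in\Z_{\ge0}^{\cC}$ with $\tau_c=\#\{i\in T: g_i=c\}$.
We put $|\tau|=|T|$ and $\tau!=\prod_c\tau_c!$.
The number of subsets of $T$ with sum $0$, including the empty one, is denoted by $N(T)$ or $N(\tau)$.

A \emph{block} is a non-empty set with sum $0$.
The Davenport constant $\mathsf D=\mathsf D(\cC)\le h$ is the largest possible size of a minimal block, and every set with $\mathsf D$ elements contains a block.
Hence every block is a disjoint union of blocks of size at most $h$, and for $m\ge1$ every set of size at least $m+h$ contains a block of size between $m$ and $m+h$.
For a block $W$, let $L(W)$ be the set of all $\ell$ such that $W$ is a disjoint union of $\ell$ minimal blocks.
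Define
\[
c_{\max}=\frac{h+1}{2h},\qquad
c_{\min}=\min\Bigl\{\sum_\tau x_\tau \Bigm| x_\tau\ge0,\ \sum_\tau x_\tau\tau=(\tfrac1h,\dots,\tfrac1h)\Bigr\},
\]
where $\tau$ runs over the finitely many possible types of minimal blocks.

\begin{lemma}\label{lem:zs}
\begin{enumerate}
\item Every $T\subset[k]$ satisfies $2^{|T|-h^2}\le N(T)\le2^{|T|}$.
\item Let $k\to\infty$, and let $W$ be a block in which each element of $\cC$ occurs $k/h+o(k)$ times.
Then $L(W)$ is an interval with minimum $c_{\min}k+o(k)$ and maximum $c_{\max}k+o(k)$.
\item If $h\ge3$, then $c_{\min}<c_{\max}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reserve $h$ indices of each class in $T$, or all of them if there are fewer.
Any set of unreserved indices can be completed by reserved ones so that each class occurs a multiple of $h$ times.
This proves 1.

A zero-sum sequence containing every non-zero element of $\cC$ has an interval as its set of lengths \cite[Theorem 7.6.9]{GHK}.
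Divide the multiplicities of the types in a partition of $W$ by $k$.
Every limit of such vectors is feasible for the minimum defining $c_{\min}$.
Conversely, multiplying a feasible vector by $(1-\varepsilon)k$ and rounding down gives disjoint minimal blocks that cover all but $\varepsilon k+o(k)$ elements of $W$.
This determines the minimum.
The maximum follows because blocks of size one have class $0$, while the types $(0)$ and $(c,-c)$ suffice to cover all but $o(k)$ elements.

These same types give a feasible vector of value $c_{\max}$.
If $h\ge3$, there is a minimal zero-sum sequence $(c_1,\dots,c_m)$ with $m\ge3$.
Trading a small multiple of the $m$ pairs $(c_i,-c_i)$ for this sequence and its negative lowers the value.
\end{proof}

\subsection{Orders and Adeles}

Let $S$ be a finite set of places of the number field $K$ that contains the archimedean ones, and let $R$ be the ring of $S$-integers.
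By a prime we mean a non-zero prime $\fp$ of $R$, and $q_\fp=|R/\fp|$ is its norm.
Let $\roi$ be an $R$-order in a central simple $K$-algebra $A$ of degree $n$.
We write $\widehat K^\times$ and $\widehat A^\times$ for the idele groups away from $S$, and put $\widehat R^\times=\prod_\fp R_\fp^\times$ and $U=\prod_\fp\roi_\fp^\times$.
The ray class group associated to $\roi$ is
\[
\cC=\widehat K^\times/K_A^\times\nrd(U),\qquad K_A^\times=\nrd(A^\times).
\]
We write it additively and put $h=|\cC|$.

Let $\cI$ be the set of locally principal right ideals of finite index in $\roi$.
Each $I\in\cI$ has a generator $\alpha\in\widehat A^\times$, with $I_\fp=\alpha_\fp\roi_\fp$, which is unique up to right multiplication by $U$.
The idele $\nrd\alpha$ defines an ideal $\nrd I$ of $R$ and a class $\cl(I)\in\cC$.
The index $|I|=[\roi:I]$ equals $|R/\nrd I|^n$.
Left multiplication of generators defines an action of $U$ on $\cI$ that preserves inclusions, norms and classes.

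\begin{proposition}[{\cite{Fro}, see also \cite{SV}}]\label{prop:fro}
The order $\roi$ is Hermite if and only if every $I\in\cI$ of class $0$ is principal.
If $\roi$ is not Hermite, then $n=2$ and $A_v$ is a division ring for every $v\in S$.
\end{proposition}

Let $\Div(I)=\{J\in\cI: J\supset I\}$, ordered by reverse inclusion, with least element $\bot=\roi$ and greatest element $\top=I$.
For $a\in\roi^\bullet$, a factorization $a=u_1\cdots u_\ell$ gives the chain of ideals $u_1\cdots u_i\roi$.
Thus $L(a)$ is the set of lengths of maximal chains in the poset of principal members of $\Div(a\roi)$.

Call $\fp$ \emph{good} if $\roi_\fp\cong M_n(R_\fp)$.
All but finitely many primes are good.
The letter $P$ always denotes a member of $\cI$ whose reduced norm is a good prime.
There are $(q_\fp^n-1)/(q_\fp-1)$ such ideals over a good prime $\fp$, all of the same class.
If the good primes $\fp_1,\dots,\fp_k$ divide $\nrd I$ exactly once, then separating the components at these primes gives
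\begin{equation}\label{eq:dec}
I=I_0\cap P_1\cap\dots\cap P_k,\qquad \Div(I)=\cP\times2^{[k]},\qquad \cP=\Div(I_0).
\end{equation}
We put $q_i=q_{\fp_i}$ and $g_i=\cl(P_i)$.
The \emph{vertex} $(d,T)\in\cP\times2^{[k]}$ has class $\cl(d)+\sigma(T)$, and it is \emph{admissible} if this class is $0$.
The sets $\cP\times\{T\}$ are the \emph{fibres}.

\begin{definition}
A \emph{percolation of density $\eta$} on $\cP\times2^{[k]}$ is a random set $\Omega$ of admissible vertices, containing each of them with probability $\eta$, whose intersections with the different fibres are independent.
Vertices in $\Omega$ are \emph{open}, and all others are \emph{closed}.
\end{definition}

No independence is required inside a fibre.

\subsection{Counting Ideals}

Implied constants may depend on $\roi$.
Let $Z_\fp(s)$ be the sum of $|I|^{-s}$ over the $I\in\cI$ whose norm is a power of $\fp$.
Suppose that $\roi_\fp$ is maximal in $M_m(D)$, with $D$ a division algebra of degree $n/m$.
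Then Hey's formula (see \cite{BR}) reads $Z_\fp(s)=\prod_{i=0}^{m-1}(1-q_\fp^{in/m-ns})^{-1}$.
In general, the coefficients of $Z_\fp$ are at most $[\roi_\fp'^\times:\roi_\fp^\times]$ times those for a maximal order $\roi'_\fp\supset\roi_\fp$.

For a character $\chi$ of $\cC$, the series $\sum_I\chi(\cl I)|I|^{-s}$ is therefore the product of the Hecke $L$-series $L(ns-n+1,\chi)$, taken over the good primes, and a series converging absolutely for $\operatorname{Re}s>1-1/n$.
The latter is positive at $s=1$ when $\chi$ is trivial.
The classical count of ideals in ray classes \cite[Chapter VI]{Lang} and partial summation give constants $c_\roi,\varepsilon>0$ with
\begin{equation}\label{eq:count}
\#\{I\in\cI: |I|\le x,\ \cl(I)=c\}=c_\roi x+O(x^{1-\varepsilon})\qquad(c\in\cC).
\end{equation}
In particular, only $O(x/|I'|)$ ideals of index at most $x$ have a prescribed component $I'$ at a given set of primes.
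The prime ideal theorem and Mertens' theorem for ray classes give
\begin{equation}\label{eq:pit}
\sum_{|P|\le x,\ \cl(P)=c}\log|P|\sim\frac xh,\qquad
\sum_{|P|\le x,\ \cl(P)=c}\frac1{|P|}=\frac{\log\log x}h+O(1).
\end{equation}

\begin{lemma}\label{lem:typical}
Put $t=\log\log x$, $t_0=\lceil(\log t)^2\rceil$ and $z=\exp\exp t_0$.
All but $o(x)$ ideals $I\in\cI$ with $|I|\le x$ have a decomposition \eqref{eq:dec} with $z<q_1\le\dots\le q_k$ such that:
\begin{enumerate}
\item each element of $\cC$ occurs $t/h+O(t^{2/3})$ times among the $g_i$,
\item $\log|\cP|\le t_0$, and chains in $\cP$ have length at most $2t_0$,
\item $2^i|\cP|\le(\log q_i)^{0.8}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I^\flat$ be the component of $I$ at the primes that are not good or whose square divides $\nrd I$.
The sum of $1/|I^\flat|$ over all possible $I^\flat$ converges, so we may assume $|I^\flat|\le\log t_0$.
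Then $I^\flat$ has at most $2^{|I^\flat|}\le t_0$ divisors, and their chains have length at most $\log t_0$.
Take for $\fp_1,\dots,\fp_k$ all prime divisors of $\nrd I$ of norm greater than $z$.

Let $\omega_m(I)$ count the prime divisors of $\nrd I$ with $q_\fp\le\exp\exp m$.
Expanding $(1+0.1)^{\omega_m(I)}$ gives
\[
\sum_{|I|\le x}1.1^{\omega_m(I)}\ll x\prod_{q_\fp\le\exp\exp m}\bigl(1+0.1(Z_\fp(1)-1)\bigr)\ll x\exp(0.1m).
\]
Since $1.1\log1.1>0.104$, all but $o(x)$ ideals satisfy $\omega_m(I)\le1.1m$ for every integer $m\ge t_0$.
Taking $m=t_0$ gives 2.
Taking $m=\lceil\log\log q_i\rceil$ gives $2^i|\cP|\le m2^{1.1m}$, which implies 3 because $1.1\log2<0.8$.

Let $\fp\ne\fp'$ have norms $q,q'$ in $(z,x^{1/4n}]$.
By \eqref{eq:count}, the proportion of ideals whose norm is exactly divisible by $\fp$ is $(1+O(1/z))/q$, and for both $\fp$ and $\fp'$ it is $(1+O(1/z))/(qq')$.
So the number of such prime divisors in a given class has mean $t/h+O(t_0)$ and variance $O(t)$.
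At most four prime divisors have norm above $x^{1/4n}$.
Chebyshev's inequality now gives 1.
\end{proof}

We call these ideals \emph{typical}.

\section{The Probabilistic Transfer}

In all of this section $\roi$ is a non-Hermite order, so that $A$ is a quaternion algebra ramified at every place of $S$.
We give $U$ its Haar probability measure, and aim at the following result.

\begin{theorem}\label{thm:transfer}
There is a constant $\eta=\eta(\roi)\in(0,1)$ with the following property.
Let $I$ be as in \eqref{eq:dec}, and for $u\in U$ put $\Omega(u)=\{J\in\Div(I): uJ\text{ is principal}\}$.
There are percolations $\Omega_y$ of density $\eta$ on $\Div(I)$, indexed by a probability space $Y_0$, such that
\[
\Bigl|\Prob\bigl(\Omega(u)\in\cE\bigr)-\frac1\eta\int_{Y_0}\Prob(\Omega_y\in\cE)\,dy\Bigr|
\le\frac{2h}\eta\sum_{i=1}^k2^{k-i}\,2^{2^i|\cP|}\,q_i^{-1/2}
\]
for every family $\cE$ of subsets of $\Div(I)$ that contain $\bot$.
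\end{theorem}

The group $\roi^\times/R^\times$ is finite.
Indeed, the units of norm one are discrete in the compact norm one group of $\prod_{v\in S}A_v$, and $R^\times/R^{\times2}$ is finite.
As the class set of $\roi$ is finite too, $A^\times/R^\times$ is a cocompact lattice in $\widehat A^\times/\widehat R^\times$.
Put
\[
X=A^\times\backslash\widehat A^\times/\widehat R^\times,\qquad Y=\widehat K^\times/K_A^\times\widehat R^{\times2},
\]
and let $\mu$ be the invariant probability measure on $X$.
The subgroup $K_A^\times\widehat R^{\times2}$ meets $\widehat R^\times$ in finitely many cosets of $\widehat R^{\times2}$, so it is closed, and $Y$ is a compact group.
The reduced norm maps $X$ onto $Y$ and $\mu$ to the Haar measure.
We regard functions on $Y$ as functions on $X$, and let $\E$ be the conditional expectation with respect to $X\to Y$.
For $\alpha\in\widehat A^\times$ write $f^\alpha(\xi)=f(\xi\alpha)$.
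Then $\E(f^\alpha)=(\E f)^\alpha$.

Let $Y_0$ be the kernel of $Y\to\cC$, and let $X_0\subset X$ be the image of $U$.
The function $\E1_{X_0}$ is $U$-invariant and vanishes outside $Y_0$.
Hence
\begin{equation}\label{eq:eta}
\E1_{X_0}=\eta1_{Y_0},\qquad\text{where }\eta=h\mu(X_0).
\end{equation}
The $U$-orbits in $X$ are open and correspond to the right ideal classes.
At least two of them lie over $Y_0$ by Proposition~\ref{prop:fro}, so $0<\eta<1$.

Call $\pi\in\widehat A^\times$ \emph{squarefree} if, at finitely many good primes, $\pi_\fp$ lies in $\roi_\fp$ and has a uniformizer as its reduced norm, and $\pi_\fp=1$ elsewhere.
These primes form the support of $\pi$.
Put $U_\pi=\prod\roi_\fp^\times$ and $\lambda(\pi)=\prod2q_\fp^{-1/2}$, both products running over the support.

\begin{lemma}\label{lem:two}
Let $\pi$ be squarefree, and let $f,f'\colon X\to[0,1]$ be locally constant and $U_\pi$-invariant.
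Then $\|\E(f\cdot f'^{\pi})-\E f\cdot(\E f')^\pi\|_1\le\lambda(\pi)$.
\end{lemma}

\begin{proof}
The subspace $L^2(Y)\subset L^2(X)$ is spanned by the one-dimensional automorphic representations in $L^2(X)$.
Its complement $\ker\E$ is a Hilbert sum of infinite-dimensional automorphic representations of $A^\times$ with trivial components at $S$.
By the Jacquet--Langlands correspondence \cite{JL}, these match cuspidal representations of $\mathrm{GL}_2$ over the totally real field $K$ that are holomorphic of parallel weight two.
Such representations are tempered at all finite places \cite[Theorem 1]{Bla}.
Thus the averaging Hecke operator at a good prime $\fp$ has norm at most $2\sqrt{q_\fp}/(q_\fp+1)$ on the $\roi_\fp^\times$-invariants of $\ker\E$.
It follows that $T_\pi\phi=\int_{U_\pi}\phi^{u\pi}\,du$ has norm at most $\lambda(\pi)$ on the $U_\pi$-invariants of $\ker\E$.
This bound does not depend on the level at other primes.

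Put $\phi=f'-\E f'$.
The function to be estimated is $\Delta=\E(f\phi^\pi)$, which is invariant under $U_\pi\cap\pi U_\pi\pi^{-1}$.
An intersection of two maximal orders of $M_2(K_\fp)$ contains a conjugate of the ring of diagonal matrices over $R_\fp$, so its units have all of $R_\fp^\times$ as reduced norms.
Since $\Delta$ is a function on $Y$, it is therefore $U_\pi$-invariant.
So is $\psi=\operatorname{sign}\Delta$, and
\[
\|\Delta\|_1=\int\psi f\,\phi^\pi\,d\mu=\int\psi f\cdot T_\pi\phi\,d\mu\le\lambda(\pi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cube}
Let $\pi_1,\dots,\pi_k$ be squarefree with disjoint supports, and put $\pi_T=\prod_{i\in T}\pi_i$.
For each $T\subset[k]$ let $\mathcal F_T$ be a family of at most $Q$ non-negative locally constant functions on $X$, invariant under all $U_{\pi_i}$ and with sum at most $1$.
Then
\[
\sum_{(f_T)\in\prod\mathcal F_T}\Bigl\|\E\prod_Tf_T^{\pi_T}-\prod_T(\E f_T)^{\pi_T}\Bigr\|_1\le\sum_{i=1}^k2^{k-i}Q^{2^i}\lambda(\pi_i).
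\]
\end{lemma}

\begin{proof}
Denote the right side by $\delta_k$.
The case $k=0$ is trivial.
For $k\ge1$ the first product equals $F\cdot F'^{\pi_k}$, where $F=\prod f_T^{\pi_T}$ and $F'=\prod f_{T\cup\{k\}}^{\pi_T}$, with $T$ running over the subsets of $[k-1]$.
Both functions are $U_{\pi_k}$-invariant, because $U_{\pi_k}$ commutes with these $\pi_T$.
By Lemma~\ref{lem:two}, replacing $\E(F\cdot F'^{\pi_k})$ with $\E F\cdot(\E F')^{\pi_k}$ costs at most $Q^{2^k}\lambda(\pi_k)$ in total.
Now replace $\E F$, and then $\E F'$, with the corresponding product of conditional expectations.
Each replacement costs at most $\delta_{k-1}$ by induction, since the other factor has sum at most $1$ over all choices.
Finally $\delta_k=2\delta_{k-1}+Q^{2^k}\lambda(\pi_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Choose squarefree generators $\pi_i$ of the $P_i$, and generators $\alpha_d$ of the $d\in\cP$ with component $1$ at every $\fp_i$.
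The vertex $(d,T)$ is generated by $\pi_T\alpha_d$.
For $\xi\in X$ put $\Omega(\xi)=\{(d,T):\xi\pi_T\alpha_d\in X_0\}$.
This set contains $\bot$ exactly when $\xi\in X_0$, and it equals $\Omega(u)$ when $\xi$ is the image of $u\in U$.
As $X_0$ is a single $U$-orbit, we obtain
\[
\mu\{\xi:\Omega(\xi)\in\cE\}=\frac\eta h\,\Prob(\Omega(u)\in\cE).
\]

For $D\subset\cP$ let $f_D$ be the indicator function of the set of $\xi$ with $\{d:\xi\alpha_d\in X_0\}=D$.
For $y\in Y$ define a random set $\Omega_y$ with independent fibres, the fibre over $T$ being $D\times\{T\}$ with probability $(\E f_D)^{\pi_T}(y)$.
Apply Lemma~\ref{lem:cube} with $\mathcal F_T=(f_D)_{D\subset\cP}$ and $Q=2^{|\cP|}$.
It shows that $\mu\{\xi:\Omega(\xi)\in\cE\}$ differs from $\int_Y\Prob(\Omega_y\in\cE)\,dy$ by at most $\delta_k$.
By \eqref{eq:eta}, the set $\Omega_y$ is a percolation of density $\eta$ if $y\in Y_0$, and it never contains $\bot$ otherwise.
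Multiply by $h/\eta$ and normalize the measure on $Y_0$.
\end{proof}

\section{Maximal Chains in a Percolation}\label{sec:perc}

This section is purely combinatorial.
Fix $\cC$ and $\eta\in(0,1)$, and put $\theta=1-\eta$.
Let $\Omega$ be a percolation of density $\eta$ on $\cP\times2^{[k]}$, with $\top$ admissible, and let $b$ be the greatest length of a chain in $\cP$.
We let $k\to\infty$ and assume that
\begin{equation}\label{eq:hyp}
\#\{i: g_i=c\}=k/h+O(k^{2/3})\quad(c\in\cC),\qquad b\le(\log k)^3,\qquad\log|\cP|\le(\log k)^3.
\end{equation}
All estimates are uniform under these assumptions.
The symbol $\tO(y)$ stands for $O(y(\log k)^{O(1)})$, and the real number $j$ is defined by
\[
2^j=\log k\,\log\log k.
\]
When $\bot$ and $\top$ are open, $L$ denotes the set of lengths of maximal chains of $\Omega$.
A statement holds \emph{with high probability} if the probability that $\bot$ and $\top$ are open and the statement fails tends to $0$.

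\begin{theorem}\label{thm:perc}
With high probability $L$ is an interval, $\max L=c_{\max}k+O(k^{2/3})$, and $k/\min L=j+O(1)$.
\end{theorem}

All chains below consist of admissible vertices.
A step of a chain, from $(d,T)$ to $(d',T')$, has \emph{support} $B=T'\setminus T$ and \emph{size} $|B|$.
It is \emph{pure} if $d=d'$, in which case $B$ is a block, and \emph{mixed} otherwise.
A chain has at most $b$ mixed steps.
A pure step is \emph{valid} if its upper end is open and all vertices strictly between its ends are closed.
This has probability
\begin{equation}\label{eq:w}
w(B)=\eta\,\theta^{N(B)-2},
\end{equation}
which depends only on the type of $B$.
These events are independent for the pure steps of one chain.
The number of chains from $\bot$ to $\top$ is at most $(k+b)^k\exp(\tO(1))\le k^{2k}$.

\begin{lemma}\label{lem:light}
There is a constant $C_0$ such that, with high probability, the supports $B_1,\dots,B_\ell$ of every maximal chain of $\Omega$ satisfy
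\begin{equation}\label{eq:light}
\sum_s2^{|B_s|}\le C_0k\log k.
\end{equation}
For any fixed $C_0$, this inequality and $k-\sqrt k\le\sum_s|B_s|\le k$ imply $k/\ell\le j+O(1)$.
\end{lemma}

\begin{proof}
If a step of a maximal chain starts at $(d,T)$ and has support $B$, then $(d,T\cup C)$ is closed for all blocks $C\subsetneq B$.
Along the chain these admissible vertices lie in distinct fibres, and by Lemma~\ref{lem:zs} there are at least $\sum_s(2^{|B_s|-h^2}-2)$ of them.
For large $C_0$, a given chain violating \eqref{eq:light} is thus maximal with probability at most $k^{-3k}$.
This proves the first claim.
By convexity, the mean size $u$ satisfies $2^u\le2C_0u\log k$.
Hence $u\le j+O(1)$, which gives the second.
\end{proof}

A chain from $\bot$ to $\top$ satisfying \eqref{eq:light} is called \emph{light}.
Its steps have size at most $2\log k$.

\subsection{Long Chains}

\begin{lemma}\label{lem:path}
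Let the vertices and edges of a cube $2^F$ be declared usable independently, each with probability at least $p>0$.
Call an ascending path usable if its edges and inner vertices are.
Put $\kappa(p)=\prod_{i\ge1}(1-(1-p^2)^i)>0$.
\begin{enumerate}
\item With probability at least $\kappa(p)$, there is a usable path from $\emptyset$ to $F\neq\emptyset$ whose end $F$ is also usable.
\item Let $F=\{a_1,\dots,a_r\}\sqcup F_0\sqcup\{a_1',\dots,a_r'\}$ with $|F_0|>2m\ge4$.
With probability at least $1-(1-\kappa(p)^5)^{rm}$, there is for some $s\in[r]$ a usable path from $V_s=\{a_1,\dots,a_s\}$ to $V_s'=F\setminus\{a'_{s+1},\dots,a'_r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, ascend greedily.
When $i$ elements remain, the $i$ possible edges and their upper ends have not been examined, so we get stuck with probability at most $(1-p^2)^i$.

For 2, choose distinct elements $o,x_1,\dots,x_m,x_1',\dots,x_m'$ of $F_0$.
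In trial $(s,i)$ we start at $V_s$ and add the following sets in five stages:
\[
\{x_i\},\qquad\{a_1',\dots,a_s'\}\cup\{x_l': l\ne i\},\qquad\{o\},\qquad\text{the rest of }V_s'\setminus\{x_i'\},\qquad\{x_i'\}.
\]
Apply 1 at each stage, without examining $V_s$ or $V_s'$.
The trial succeeds with probability at least $\kappa(p)^5$.

An examined vertex without $o$ contains exactly $a_1,\dots,a_s$ among the $a_l$, and only $x_i$ among the $x_l$.
An examined vertex with $o$ contains exactly $a'_1,\dots,a'_s$ among the $a'_l$, and misses only $x_i'$ among the $x_l'$.
In both cases it determines $(s,i)$, and it is not an end of any trial.
So the $rm$ trials use disjoint sets of vertices and edges, and they are independent.
\end{proof}

\begin{proposition}\label{prop:upper}
Fix $\varepsilon>0$.
With high probability $\max L=c_{\max}k+O(k^{2/3})$, and $L$ contains all integers between $\varepsilon k$ and $\max L$.
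\end{proposition}

\begin{proof}
A pure step of size one uses an index of class $0$, so \eqref{eq:hyp} gives the upper bound for $\max L$.
Conversely, $[k]$ contains $c_{\max}k+O(k^{2/3})$ disjoint blocks of size at most two.
Starting from $\bot$, add them one at a time through open vertices.
The probability of getting stuck while at least $\sqrt k$ blocks remain is at most $\sum_{i\ge\sqrt k}\theta^i=o(1)$.

Fix an integer $v\ge4$ with $2/v<\varepsilon$.
A \emph{gadget} is a disjoint union of blocks $C_1,\dots,C_v$ of size at most $h$, together with a label $v'\in\{2,v-1\}$.
Its \emph{pattern} consists of the sets
\[
C_1\cup\dots\cup C_i\quad(1\le i<v),\qquad C_{v-i+1}\cup\dots\cup C_v\quad(1\le i<v').
\]
No set of the first kind is comparable with one of the second.
After adjoining $\emptyset$ and the whole gadget, the pattern therefore has exactly two maximal chains, of lengths $v$ and $v'$.

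Consider a light chain.
Its pure steps form at most $b+1$ maximal runs.
Call a run \emph{large} if its total size is at least $k^{0.9}$.
To each large run we attach a set $F$ of disjoint blocks as in Lemma~\ref{lem:path}, with $r=\lceil\sqrt k\rceil$.
The $a_l$ are the supports of the first $r$ steps and the $a_l'$ those of the last $r$ steps, in order.
Split the other supports into minimal blocks and group these into gadgets, leaving fewer than $v$ of them over.
Give $v$ gadgets the label $v-1$ and all others the label $2$.
The gadgets and the leftover blocks form $F_0$, and $|F_0|\gg k^{0.9}$.

Identify $2^F$ with a set of admissible vertices between the ends of the run.
A vertex is usable if it is open.
An edge in the direction of a gadget is usable if the open vertices strictly between its ends form exactly the pattern.
All other edges are usable.
These events involve disjoint sets of fibres, and their probabilities are bounded below by a positive constant.
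The path of Lemma~\ref{lem:path}.2 thus fails to exist with probability at most $\exp(-ck^{1.4})$ for some $c>0$.
With high probability it exists for every large run of every light chain.

Now take a longest chain of $\Omega$, which we may assume to be light.
In each large run replace the part between $V_s$ and $V_s'$ by the usable path, crossing every gadget in $v$ steps.
The new chain consists of open vertices and is at least as long as the old one.
So it is a maximal chain of length $\max L$.
Crossing any of the gadgets in $v'$ steps instead gives another maximal chain.
Each such switch shortens the chain by $v-2$ or by $1$, and there are at least $v$ switches of the latter kind.
Hence all lengths occur down to the length of the fully switched chain, which is at most
\[
2k/v+b+(b+1)(k^{0.9}+2r+v+v^2)<\varepsilon k.\qedhere
\]
\end{proof}

\subsection{The Shortest Chain}

To exclude gaps directly above $\min L$ we will take a union bound over all shortest chains.
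For this we must locate $\min L$ with a power saving error.

A \emph{profile} $\bfm$ is a finite multiset of types of blocks, called its parts, with multiplicities $m_\tau$.
It has length $\ell(\bfm)=\sum m_\tau$, total $\Sigma\bfm=\sum m_\tau\tau$, and weight
\[
M(\bfm)=(\Sigma\bfm)!\;\ell(\bfm)!\,\prod_\tau\frac1{m_\tau!}\Bigl(\frac{w(\tau)}{\tau!}\Bigr)^{m_\tau}.
\]
The weight is the sum of $\prod_sw(B_s)$ over all ordered partitions $(B_s)$ with profile $\bfm$ of a fixed set of type $\Sigma\bfm$.
A profile is \emph{full} if its total is the type of a subset of $[k]$ with at least $k-\sqrt k$ elements.

\begin{lemma}\label{lem:profile}
There are full profiles of weight at least $1$.
Their least length $\ell^*$ has the following properties.
\begin{enumerate}
\item $k/\ell^*=j+O(1)$.
\item Let $\bfm$ be full with $\ell^*\le\ell(\bfm)\le\ell^*+k/j^2$.
If $\bfm$ has the greatest weight among the profiles with its length and total, then all its parts have size $j+O(1)$.
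\item If $\bfm$ is full and $\ell(\bfm)\le\ell^*+s$ with $0\le s\le k/j^2$, then $\log M(\bfm)\le(s+1)(\log k)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a large constant.
Remove blocks of size between $j-C$ and $j-C+h$ from $[k]$ as long as possible.
They form a full profile with at most $2k/j$ parts, and
\[
\log M\ge k\log k-O(k\log j)-(2k/j)\,2^{j-C+h}\,|\log\theta|.
\]
Since $2^j/j\ll\log k$, this is positive if $C$ is large enough.
Hence $k/\ell^*\ge j-C$.
On the other hand $M(\bfm)\le k^k\prod_\tau w(\tau)^{m_\tau}$.
So the parts of a full profile of weight at least $1$ satisfy an inequality of the form \eqref{eq:light}, and Lemma~\ref{lem:light} gives 1.

In 2 the mean size of the parts is $j+O(1)$.
Let $\tau$ be a largest and $\tau'$ a smallest part, and suppose that $|\tau|-|\tau'|\ge h^2+h+2$.
Move a minimal block, of type $\nu$, from $\tau$ to $\tau'$.
Since $\nu$ has sum zero, $N(\tau-\nu)\le N(\tau)/2$.
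Moreover $N(\tau'+\nu)\le2^{|\tau'|+h}\le N(\tau)/4$.
The product of the factors $w$ therefore grows by a factor of at least $\theta^{-N(\tau)/4}$, where $N(\tau)\gg\log k\log\log k$.
The factorials change by a factor $k^{O(1)}$.
So the weight increases, which is a contradiction.

We prove 3 for integers $s$ by induction, starting from $s=-1$, where it holds by the definition of $\ell^*$.
We may assume that $\bfm$ has length $\ell^*+s$ and is as in 2.
Split one part into $O(j)$ minimal blocks and add these to distinct other parts.
The total is unchanged, the length drops by one, and $\log M$ drops by at most $O(j(2^j+\log k))\le(\log k)^2$.
\end{proof}

We will use the following consequence of Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal}.
Let $\cE$ and $\cE'$ be events in a finite product of probability spaces.
Suppose that each point of $\cE$ has a set of at most $N$ coordinates within which it differs from every point of $\cE'$ in at least $f$ places.
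Then
\begin{equation}\label{eq:tal}
\Prob(\cE)\,\Prob(\cE')\le\exp\bigl(-f^2/(4N)\bigr).
\end{equation}

\begin{proposition}\label{prop:min}
There is a constant $\delta>0$ such that $\min L\le\ell^*+k^{1-\delta/4}$ with high probability.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:profile} there is a full profile $\bfm$ of length $\ell^*$ and weight at least $1$ whose parts have size $j+O(1)$.
Let $H$ be their greatest size.
Every part satisfies $N(\tau)\gg H\log k$, so there is a constant $\delta\in(0,1/4)$ with
\begin{equation}\label{eq:delta}
\theta^{(N(\tau)-2)/2}\le k^{-4\delta H}\qquad\text{for all parts }\tau\text{ of }\bfm.
\end{equation}

\emph{A family of paths.}
Put $r=\lfloor k^{1-\delta}\rfloor$.
Let $\bfe$ be the profile with multiplicities $\lfloor m_\tau/r\rfloor$, and let $\ell_0\le k^\delta$ be its length.
Only $\tO(1)$ types occur, so $r\bfe$ arises from $\bfm$ by deleting $\tO(r)$ parts.
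Each deletion divides the weight by at most $k^{H+1}$, whence $\log M(r\bfe)\ge-\tO(r)$.
Fix $W\subset[k]$ of type $r\Sigma\bfe$.
Then $k-|W|=\tO(r)$.

Identify $T\subset[k]$ with the least vertex of its fibre.
Let $\Gamma$ be the set of chains $\emptyset=T_0\subset\dots\subset T_{r\ell_0}=W$ in which each of the $r$ successive groups of $\ell_0$ steps, called \emph{epochs}, has profile $\bfe$.
For chains of $i$ epochs with fixed ends, the sum of $\prod_sw(B_s)$ is
\[
M_i=(i\Sigma\bfe)!\,\bigl(M(\bfe)/(\Sigma\bfe)!\bigr)^i.
\]
As $\log M_i$ is convex in $i$ and $M_0=1$, we have
\begin{equation}\label{eq:convex}
M_{i_1}M_{i_2}\cdots\le\max(1,M_r)\qquad\text{if }i_1+i_2+\cdots\le r.
\end{equation}
The ratio $M_r/M(r\bfe)$ is the $r$-th power of the number of orderings of $\bfe$, divided by the number of orderings of $r\bfe$.
By Stirling's formula its logarithm is $\tO(r)$.
Hence $\log M_r\ge-\tO(r)$.
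Let $Z$ count the $\gamma\in\Gamma$ that are valid, meaning that all their steps are valid.
Its mean is $M_r$.

\emph{The second moment.}
Fix $\gamma\in\Gamma$.
Regard steps as intervals $[T,T']$ of $2^{[k]}$, and let $V$ be the union of the steps of $\gamma$.
For a step $Q$ of another $\gamma'\in\Gamma$, let $p(Q)$ be the probability that $Q$ is valid given that $\gamma$ is.
The conditional probability that $\gamma'$ is valid is $\prod_Qp(Q)$.
It vanishes if a vertex of $\gamma'$ lies strictly inside a step of $\gamma$, and we discard such $\gamma'$.

We claim that $p(Q)\le k^{-4\delta H}$ unless $Q=[T,T\cup B]$ is a step of $\gamma$.
The $N(B)-2$ admissible inner vertices of $Q$ fall into pairs $T\cup C$ and $T\cup(B\setminus C)$.
Suppose that both members of a pair lie in $V$.
Being incomparable, they lie in one step of $\gamma$.
That step contains their intersection and their union, so it contains $Q$, and it equals $Q$ because $\gamma'$ was not discarded.
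If there is no such pair, then at least half of these vertices lie outside $V$, and the claim follows from \eqref{eq:delta}.

Call a step of $\gamma'$ \emph{free} if it is disjoint from $V$.
A free step with support $B$ has $p(Q)=w(B)$.
The first and last steps are not free.
An \emph{excursion} is a maximal run of consecutive free steps that has at least $m=\lceil k^{2\delta}\rceil$ steps.
There are at most $k^{1-2\delta}$ excursions, so their positions can be chosen in $\exp(\tO(r))$ ways.
Fix the positions.
We sum $\prod_Qp(Q)$ by building $\gamma'$ from the bottom, bounding the sum over each piece uniformly in its starting vertex.
There are three kinds of pieces.
\begin{enumerate}
\item The group of all $i$ complete epochs inside one excursion.
Its last vertex is followed by a non-free step within $\ell_0$ steps, so it arises from a member of $V$ by deleting at most $\ell_0H$ elements.
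This leaves $\exp(\tO(k^\delta))$ choices for that vertex, and the sum over the piece is at most $M_i\exp(\tO(k^\delta))$.
\item A single step that belongs to an excursion but not to one of these epochs, or that is adjacent to an excursion.
There are $O(r)$ such steps in all, and each has at most $(k+1)^H$ choices.
\item Any other step $[T,T']$.
Either $T=\emptyset$ or one of the preceding $m$ steps is not free.
So $T$ contains a vertex of $\gamma$ of cardinality at least $|T|-(m+1)H$.
Likewise $T'$ is contained in a vertex of $\gamma$ of cardinality at most $|T|+(m+2)H$.
Thus $T'\setminus T$ lies in a set of at most $(2m+3)H$ elements determined by $\gamma$ and $|T|$, which leaves at most $k^{3\delta H}$ choices.
At most one is a step of $\gamma$.
By the claim, the sum over the piece is at most $1+k^{-\delta H}\le1+1/k$.
\end{enumerate}
By \eqref{eq:convex}, the conditional mean of $Z$ given that $\gamma$ is valid is at most $\max(1,M_r)\exp(\tO(r))$.
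The Cauchy--Schwarz inequality gives
\[
\Prob(Z>0)\ge\min(1,M_r)\exp(-\tO(r))\ge\exp(-\tO(k^{1-\delta})).
\]

\emph{Concentration.}
Take the fibres as coordinates.
Let $\cE$ be the event $Z>0$, and let $\cE'$ be the event that $\bot$ and $\top$ are open and $\min L>\ell^*+k^{1-\delta/4}$.
Let $\Omega\in\cE$ have the valid path $\gamma$, and suppose that $\Omega'\in\cE'$ differs from $\Omega$ in $f$ of the at most $k2^H=\tO(k)$ fibres over $V$.
All but at most $2f$ steps of $\gamma$ are covering relations of $\Omega'$.
A maximal chain of $\Omega'$ through these steps has length at most $\ell^*+2fH+(k-|W|)+b$.
Hence $f\ge k^{1-\delta/4}/(4H)$.
Now \eqref{eq:tal} gives $\Prob(\cE)\Prob(\cE')\le\exp(-k^{1-\delta/2-o(1)})$, and so $\Prob(\cE')\to0$.
\end{proof}

\subsection{Short Chains}

\begin{proposition}\label{prop:lower}
There is a constant $c_1>0$ such that, with high probability, $k/\min L=j+O(1)$ and $L$ contains all integers between $\min L$ and $c_1k$.
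\end{proposition}

\begin{proof}
A \emph{candidate} is a light chain of length $\ell\le\ell^*+k^{1-\delta/4}$.
With high probability every shortest maximal chain is a candidate.
Every candidate satisfies $k/\ell=j+O(1)$, by Lemmas~\ref{lem:light} and~\ref{lem:profile}.

Let $\cE_\gamma$ be the event that all pure steps of the candidate $\gamma$ are valid.
All steps have size at most $2\log k$.
So there are $\exp(\tO(1))$ choices for the positions, supports and $\cP$-coordinates of the mixed steps together with the profile of the pure steps.
This profile is full, and Lemma~\ref{lem:profile}.3 yields
\begin{equation}\label{eq:cand}
\sum_{\gamma\text{ candidate}}\Prob(\cE_\gamma)\le\exp\bigl(\tO(k^{1-\delta/4})\bigr).
\end{equation}

Fix a candidate $\gamma$.
By \eqref{eq:light},
\[
\sum_s\bigl||B_s|-k/\ell\bigr|=2\sum_s\max(0,|B_s|-k/\ell)\le2\sum_s2^{|B_s|-k/\ell}\ll\ell.
\]
Hence all but $o(\ell)$ steps are pure and have size between $0.9j$ and $1.1j$.
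Choose $2\lceil\ell/7\rceil$ disjoint pairs of consecutive steps of this kind, and divide them into two families of equal size.

Condition on $\cE_\gamma$, which keeps the fibres independent.
Consider a pair that starts at $(d,T)$ and has supports $B$ and $B'$.
Denote the vertex $(d,T\cup C)$ simply by $C$.
Among the sets $\emptyset\ne C\subsetneq B\cup B'$, the conditioning makes $B$ open and all others comparable with $B$ closed.
It does not affect the fibres of those incomparable with $B$.

For a pair in the first family, split $B$ and $B'$ into three blocks each, $B_{(i)}$ and $B'_{(i)}$, of size at most $0.4j$.
Put $C_i=B_{(i)}\cup B'_{(i)}$.
The sets $C_1$ and $C_1\cup C_2$ are incomparable with $B$, so none of the three steps of
\[
\emptyset\subset C_1\subset C_1\cup C_2\subset B\cup B'
\]
contains $B$.
The conditional probability that all three are valid is therefore at least $\eta^2\theta^{3\cdot2^{0.8j}}=k^{-o(1)}$.
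In that case we call the pair \emph{fine}.

For a pair in the second family, split $B$ and $B'$ into $u=\lfloor0.9j/h\rfloor$ blocks each, and form $C_1,\dots,C_u$ in the same way.
Every non-empty proper union of the $C_i$ is incomparable with $B$.
By Lemma~\ref{lem:path}.1, with conditional probability at least $\kappa(\eta)$ the ends of the pair are joined by a chain of length $u$ with open inner vertices.
In that case we call the pair \emph{coarse}.

Different pairs involve disjoint sets of fibres.
By Chernoff's inequality there are at least $3j$ fine pairs and at least $\kappa(\eta)\ell/14$ coarse pairs, except with conditional probability at most $\exp(-k^{1-o(1)})$.
In view of \eqref{eq:cand}, with high probability this holds for every candidate for which $\cE_\gamma$ occurs.
In particular it holds for a shortest maximal chain.

In this chain, the two steps of a fine pair can be replaced by three covering relations.
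Those of a coarse pair can be replaced by at least $u$ and at most $2.2j$ covering relations.
Replacing the coarse pairs one after another raises the length, in jumps of at most $2.2j$, to at least $(u-2)\kappa(\eta)\ell/14\gg k$.
The fine pairs fill in all the jumps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
Combine Proposition~\ref{prop:lower} with Proposition~\ref{prop:upper} for $\varepsilon=c_1$.
\end{proof}

\section{Typical Sets of Lengths}

We return to an arbitrary $R$-order $\roi$ in $A$.
If $\roi$ is Hermite we put $\eta=1$, and otherwise $\eta$ is given by \eqref{eq:eta}.

\begin{theorem}\label{thm:main}
The number of principal right ideals $a\roi$ with $a\in\roi^\bullet$ and $[\roi:a\roi]\le x$ is asymptotic to $\eta c_\roi x$.
All but $o(x)$ of them satisfy
\[
\max L(a)=\Bigl(\frac{h+1}{2h}+o(1)\Bigr)\log\log x
\]
and have the following properties.
\begin{enumerate}
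\item If $\roi$ is not Hermite, then $L(a)$ is an interval and
\[
\rho(a)=\frac{h+1}{2h\log2}\bigl(\log_4x+\log_5x\bigr)+O(1).
\]
\item If $\roi$ is Hermite, then $\rho(a)=c_{\max}/c_{\min}+o(1)$.
If moreover $h\ge3$, then $L(a)$ is an interval.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:typical} it suffices to consider typical ideals $I$ of class $0$.
There are $(c_\roi+o(1))x$ of them, and they are permuted by $U$.
For each of them $k\sim t=\log\log x$, and \eqref{eq:hyp} holds.

Suppose that $\roi$ is not Hermite.
By Lemma~\ref{lem:typical}.3 we have $2^{2^i|\cP|}\le q_i^{1/4}$.
The error in Theorem~\ref{thm:transfer} is therefore $O(2^kz^{-1/4})$, which is $o(1)$ because $\log z\ge t^{\log t}$.
Taking for $\cE$ all sets containing $\bot$ and $\top$, we find that $uI$ is principal with probability $\eta+o(1)$.
Next take for $\cE$ the sets that contain $\bot$ and $\top$ and violate the conclusion of Theorem~\ref{thm:perc}.
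We find that the probability that $uI=a\roi$, with $L(a)$ violating that conclusion, is $o(1)$.
Both estimates are uniform in $I$.

Summing these probabilities over $I$ counts the ideals with the respective property.
This gives the number of principal ideals, and shows that all but $o(x)$ of them have an interval as set of lengths, with
\[
\rho(a)=\frac{\max L(a)}k\cdot\frac k{\min L(a)}=\bigl(c_{\max}+O(k^{-1/3})\bigr)\bigl(j+O(1)\bigr).
\]
Since $j\log2=\log_4x+\log_5x+o(1)$, the theorem follows in this case.

Now suppose that $\roi$ is Hermite.
Then $I=a\roi$, and the principal divisors are exactly the admissible vertices.
Whether a step from $(d,T)$ to $(d',T\cup B)$ is a covering relation depends only on $d$, $d'$ and $B$.
A pure step is one exactly when $B$ is a minimal block.
For a mixed step it is necessary that $B$ contain no block, so that $|B|<h$.

Take a maximal chain with $m\le b$ mixed steps, and let $W$ be the union of the supports of its pure steps.
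Then $|W|\ge k-bh$.
Any ordered partition of $W$ into minimal blocks, followed by the same mixed steps, gives a maximal chain.
Hence $m+L(W)\subset L(a)$, and this subset contains the length of the chain we started with.
By Lemma~\ref{lem:zs}, the set $L(a)$ is thus a union of intervals, each with minimum $c_{\min}k+o(k)$ and maximum $c_{\max}k+o(k)$.
If $h\ge3$, then $c_{\min}<c_{\max}$, so these intervals have a common point and their union is an interval.
\end{proof}

\begin{remark}
We make no claim about intervals for Hermite orders with $h\le2$.
If $\roi$ is Hermite and $h=1$, then the set of lengths of $I$ in \eqref{eq:dec} is a translate of that of $I_0$.
So the large primes cannot fill gaps created at the remaining primes.
\end{remark}

\section{The Number of Atoms}

We keep the notation of the previous section, and put $\theta=1-\eta$ and $0^0=1$.
For $g\in\cC^k$ let $w(g)=\eta\theta^{N([k])-2}$ if $g$ has sum zero, as in \eqref{eq:w}, and let $w(g)=0$ otherwise.
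Define
\[
a_k=h^{-k}\sum_{g\in\cC^k}w(g),\qquad \Phi(t)=\sum_{k\ge1}a_k\frac{t^{k-1}}{(k-1)!}.
\]
Let $\mathsf A(x)$ be the number of right ideals of index at most $x$ that are generated by an atom of $\roi^\bullet$.

\begin{theorem}\label{thm:atoms}
For every order $\roi$ we have
\[
\mathsf A(x)\sim\frac x{\log x}\,\Phi(\log\log x).
\]
If $\roi$ is Hermite, then $\Phi$ is a polynomial of degree $\mathsf D(\cC)-1$.
Otherwise
\[
\Phi(\log\log x)=(\log\log x)^{\log_4x/\log2+O(1)}.
\]
\end{theorem}

\begin{proof}
Put $t=\log\log x$ and $u_k=a_kt^{k-1}/(k-1)!$, and note that $\Phi(t)\ge a_1>0$.
If $\roi$ is Hermite, then $a_k$ is the proportion of minimal zero-sum sequences in $\cC^k$, which gives the degree.
Otherwise Lemma~\ref{lem:zs} and the term $g=0$ give
\begin{equation}\label{eq:ak}
h^{-k}\eta\,\theta^{2^k}\le a_k\le\min\bigl(1,\theta^{2^{k-h^2}-2}\bigr).
\end{equation}
For fixed $c>0$ the maximum of $k\log t-c2^k$ is $(\log\log t/\log2+O(1))\log t$, attained where $2^k\asymp\log t$.
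This gives the stated size of $\Phi$.

\emph{Reduction to a weighted sum.}
In this proof let $z=\exp((\log t)^4)$ and $k_0=(\log t)^2$.
Decompose each $I$ as in \eqref{eq:dec}, using all primes of norm greater than $z$ that divide $\nrd I$ exactly once.
The Euler product shows that
\begin{equation}\label{eq:small}
\sum_{I_0}|I_0|^{-1}\le\sum_{I_0}|I_0|^{-1+1/\log z}\ll\log z.
\end{equation}
Hence only $o(x/\log x)$ ideals of index at most $x$ have $|I_0|>x^{1/t}$ or $|I|\le x/(\log x)^2$.
Let $p(I)$ be the probability that $uI$ is generated by an atom, for random $u\in U$.
Then
\[
\mathsf A(x)\log x=(1+o(1))\Sigma+o(x),\qquad
\Sigma=\sum_{|I|\le x,\ |I_0|\le x^{1/t}}p(I)\log\frac{|I|}{|I_0|},
\]
and we must show that $\Sigma\sim x\Phi(t)$.

For $g\in\cC^k$ let $\vartheta_g(y)$ be the sum of $\log\prod|P_i|$ over the tuples $(P_1,\dots,P_k)$ lying over distinct primes of norm greater than $z$, with $\cl(P_i)=g_i$ and $\prod|P_i|\le y$.
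Uniformly in $k\ge1$ and $g$ we have
\begin{equation}\label{eq:theta}
\vartheta_g(y)\ll y\,kt^{k-1}h^{-k}\quad(y\le x),\qquad
\vartheta_g(x)\sim x\,kt^{k-1}h^{-k}\quad(k\le k_0).
\end{equation}
To see this, expand the logarithm, and in the $i$-th term sum over $P_i$ first.
By \eqref{eq:pit} the inner sum is $O(y/\prod_{l\ne i}|P_l|)$, and the sum of $1/|P_l|$ over the permitted $P_l$ is at most $t/h$.
This gives the upper bound.
If $y=x$, $k\le k_0$ and $|P_l|\le x^{1/t}$ for all $l\ne i$, then the inner sum is asymptotic to $x/(h\prod_{l\ne i}|P_l|)$.
Under this restriction the sum of $1/|P_l|$ is still $t/h+O(\log t)$.
As $k\log t=o(t)$, the other tuples are negligible.
So are tuples with a repeated prime, which have relative weight $O(k^2/z)$.

If $p(I)\le p_g$ for all tuples with given $I_0$ and classes $g\in\cC^k$, then by \eqref{eq:theta} the ideals with this $I_0$ and this $k$ contribute
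\begin{equation}\label{eq:contr}
\ll\frac x{|I_0|}\cdot\frac{t^{k-1}}{(k-1)!}\cdot h^{-k}\sum_gp_g
\end{equation}
to $\Sigma$.
The ideals with $k=0$ contribute nothing.

\emph{Hermite orders.}
If $I_0=\roi$, then $p(I)=w(g)$, and these ideals contribute $(1+o(1))x\Phi(t)$.
If $I_0\ne\roi$ and $p(I)\ne0$, then $[k]$ contains no block, so $k<\mathsf D$.
These ideals contribute $O(xt^{\mathsf D-2}\log z)$, which is negligible.

\emph{Non-Hermite orders, large $k$.}
Put $f=1_{X_0}$, and let $\alpha_J$ be a generator of $J$.
Then
\[
p(I)=\frac h\eta\int_Xf\cdot f^{\alpha_I}\prod_{\bot<J<\top}(1-f)^{\alpha_J}\,d\mu,
\]
and omitting factors gives upper bounds.
We estimate such integrals by Lemma~\ref{lem:cube} with $Q=1$.

For $k>t^2$ the trivial bound $p(I)\le1$ gives a contribution $o(x)$.
For $k_0<k\le t^2$ choose $r=\lceil5\log t\rceil$ disjoint blocks $B\subset[k]$ of size at least $k/(2r)$.
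Applying the lemma to the $r$ ideles $\pi_B$ gives
\[
p(I)\ll\theta^{2^r}+2^r(2z^{-1/2})^{k/(2r)}\ll t^{-2k}.
\]
This range also contributes $o(x)$.
By \eqref{eq:ak} we likewise have $\sum_{k>k_0}u_k=o(1)$.

\emph{Non-Hermite orders, small $k$.}
For $k\le k_0$ we apply the lemma to $\pi_1,\dots,\pi_k$.
Its error term $O(2^kz^{-1/2})$ contributes $O(x(2t)^{k_0}z^{-1/2}\log z)=o(x)$ in total, and we suppress it below.
If $I_0=\roi$, then $p(I)=w(g)$ by \eqref{eq:eta}, and \eqref{eq:theta} gives the main term $(1+o(1))x\Phi(t)$.
It remains to bound the ideals with $I_0\ne\roi$.
Let $\alpha$ be a generator of $I_0$ with component $1$ at all primes not dividing $\nrd I_0$.
We keep only the divisors $(d,T)$ with $d\in\{\roi,I_0\}$.

Suppose first that $c=\cl(I_0)\ne0$.
Over each point of $Y$ one of $f$ and $f^\alpha$ vanishes identically, so $\E(ff^\alpha)=0=\E f\cdot\E f^\alpha$.
Thus $I_0$ acts like one more large prime, and $p(I)\le w(g_1,\dots,g_k,c)$.
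By \eqref{eq:small} and \eqref{eq:contr} the contribution is
\[
\ll x\log z\sum_{k\le k_0}\frac kt\,u_{k+1}=o(x\Phi(t)).
\]

Finally suppose that $\cl(I_0)=0$.
We may assume that $g$ has sum zero.
Put $\beta=\E(f\cdot(1-f)^\alpha)$.
On $Y_0$ we have $\E((1-f)(1-f)^\alpha)=\theta-\beta$, so
\[
p(I)\ll\max_{y\in Y_0}\ \beta(y)\prod_{T\subsetneq[k]\text{ a block}}\bigl(\theta-\beta^{\pi_T}(y)\bigr).
\]
The function $\beta$ is invariant under $U\cap\alpha U\alpha^{-1}$.
As in the proof of Lemma~\ref{lem:two}, it therefore factors through the quotient $Y'$ of $Y$ by the image of $\prod_{\fp\text{ good}}R_\fp^\times$.
This is a finite group that depends only on $\roi$ and maps onto $\cC$.
Lemma~\ref{lem:zs}.1, applied to $Y'$, shows that $\beta^{\pi_T}=\beta$ for at least $c_22^k-2$ of the blocks $T$, where $c_2=2^{-|Y'|^2}$.
Hence
\[
p(I)\ll w(g)\max_{y\in Y_0}\beta(y)\exp\bigl(-c_22^k\beta(y)\bigr)\ll2^{-k}w(g).
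\]
If a good prime of norm $q$ divides $\nrd I_0$ exactly once, then Lemma~\ref{lem:two} at that prime gives $|\beta-\eta\theta|\le2|Y'|q^{-1/2}$ on $Y_0$.
When $q$ exceeds a suitable constant, we get the stronger bound $p(I)\ll w(g)\exp(-c_32^k)$ with $c_3=c_2\eta\theta/2$.
The sum of $1/|I_0|$ over the $I_0$ without such a prime is bounded.
So the remaining contribution is
\[
\ll x\sum_{k\ge1}u_k\bigl(2^{-k}+\exp(-c_32^k)\log z\bigr).
\]
Fix a small $\varepsilon>0$.
For $2^k\ge\varepsilon\log t$ the bracket tends to $0$ uniformly.
For $2^k<\varepsilon\log t$ we have $u_k\le t^{-1/2}u_{k+1}$ by \eqref{eq:ak}.
The sum is therefore $o(\Phi(t))$.
\end{proof}

\begin{remark}
The measure $\mu$ gives each ideal class a weight inversely proportional to the index of $R^\times$ in the unit group of its left order.
So $\eta$ is the share of the principal class in the mass of the stably free classes.
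For example, let $\roi$ be a maximal order with four units in the quaternion algebra over $\Q$ of discriminant $11$.
It has $h=1$ and two ideal classes, of masses $1/2$ and $1/3$, so $\eta=3/5$.
Hence $\rho(a)\sim\log_4|a|/\log2$ for almost all $a$, and
\[
\mathsf A(x)\sim\frac35\cdot\frac x{\log x}\sum_{k\ge1}\Bigl(\frac25\Bigr)^{2^k-2}\frac{(\log\log x)^{k-1}}{(k-1)!}.
\]
\end{remark}

\begin{corollary}\label{cor:hermite}
For an order $\roi$ in a central simple algebra over a number field, the following conditions are equivalent:
\begin{enumerate}
\item $\roi$ is Hermite,
\item $\rho(a)$ is bounded on a set of principal right ideals $a\roi$ of density one,
\item $\rho(a)$ is bounded on a set of principal right ideals $a\roi$ of positive upper density,
\item $\mathsf A(x)\ll x(\log\log x)^C/\log x$ for some constant $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $1\Rightarrow2$ and $3\Rightarrow1$, and $2\Rightarrow3$ is trivial.
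Theorem~\ref{thm:atoms} gives $1\Leftrightarrow4$.
\end{proof}

\end{document}
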